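\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage{natbib}
\usepackage[margin=1.25in]{geometry}

\def\R{\mathbf{R}}
\def\U{\mathcal{U}}
\def\ep{\varepsilon}
\def\da{\delta}
\def\x{\mathbf{x}}
\def\y{\mathbf{y}}
\def\EQ{\mathrm{EQ}}
\def\FOC{\mathrm{FOC}}
\def\SFOC{\mathrm{SFOC}}
\newcommand{\df}[1]{\textit{\textbf{#1}}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\title[Short proofs for dynamically inconsistent models]{Short proofs in revealed preference for dynamically inconsistent models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Echenique and Tserenjigmid (2023) prove that first-order conditions are too permissive a test of sophisticated quasi-hyperbolic discounting. We give a short, self-contained proof of their theorem, after correcting a reversed inequality in its statement and making a regularity assumption explicit. Solving for the discount factors reduces the first-order tests to two inequalities, and one explicit perturbation of utility replaces their interpolation argument. We also exhibit a single observation that passes their strong test without being an equilibrium outcome, and we derive their two-period characterizations of abstract choice from one induction.
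\end{abstract}

\maketitle

\section{Introduction}

Consumption data record what a person did, and say nothing directly about what she had planned. A model of intertemporal choice is therefore usually tested by asking whether some concave utility satisfies its first-order conditions at the observed consumption. For an exponential discounter, this shortcut loses nothing. For a present-biased consumer, it accepts data that the model cannot generate. This note gives a short proof of that fact.

Think of a consumer, Bea, who spreads a budget over three months. Each dollar she saves in the first month is divided between the other two by her second-month self, whose tastes she does not share. Her first Euler equation thus involves that self's marginal propensity to consume. \citet{bbc} treat the propensity as a free parameter. \citet{et23}, henceforth ET, introduce a strong test that ties it to the curvature of utility. Their main theorem (Theorem~2 there, Theorem~\ref{thm:main} here) compares the two tests with each other and with equilibrium.

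Our proof rests on one observation. There is no need to build a utility that delivers a prescribed propensity to consume, because the discount factors can adjust to the utility. Once we solve for them, the strong test asks only that the propensity be \emph{small enough}. A slight but sharply curved kink in utility, placed at second-month consumption, makes it as small as we like.

Read literally, the printed theorem is false in two places. An inequality between price ratios points the wrong way. And the claim that equilibria pass the tests requires a nonzero second derivative of utility, which ET assume in their text but omit from their definition. We prove the theorem with these two repairs, and show that neither can be avoided.

The note has two parts, as does ET's paper. Section~\ref{sec:qh} states the main theorem, and Section~\ref{sec:general} states their characterizations of abstract two-period choice. The proofs are in Section~\ref{sec:proofs} and use none of their results.

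\subsection*{Related Literature}
The first-order approach goes back to \citet{afriat} and \citet{browning}, and the quasi-hyperbolic Euler equation is that of \citet{hl}. Lemma~\ref{lem:ineq}(a) below is essentially the three-period case of the characterization in \citet{bbc}.

The closest work is ET. We take from them the ratio form of the first-order conditions, the dataset that separates the two tests, and the idea of changing the curvature of utility at the observed points. Their proof matches prescribed first and second derivatives at three points by interpolation, and quotes \citet{bbc} for the theorem's last statement. Ours does neither. Our comparisons and theorem numbers refer to their May 2023 version. We have seen only the abstract of the later journal article \citep{et25}. It announces that the strong test is also too lax, so we claim no priority for that conclusion.

In the abstract model, our contribution is one of economy only. The condition in Lemma~\ref{lem:top} is the partial congruence axiom of \citet{fishburn}, and it reduces to the acyclicity familiar from \citet{richter}. Building a preference one alternative at a time is the method of \citet{dcr} and of ET. The ranking that we give the second agent is also ET's.

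\section{Quasi-hyperbolic discounting and consumption choice}\label{sec:qh}

Let $\U_+$ be the set of increasing, strictly concave, $C^2$ functions $u:\R_+\to\R$. Any such function has $u'>0$. A consumer is described by $u\in\U_+$, $\beta\in(0,1)$ and $\da\in(0,1]$; these ranges are maintained throughout. She faces prices $p=(p_1,p_2,p_3)$, normalized so that $p_3=1$, and has wealth $m$.

Two agents move in turn. Agent~1 picks $z_1\in[0,m/p_1]$. Agent~2 then picks $z_2,z_3\ge0$ to maximize $u(z_2)+\beta\da u(z_3)$ subject to $p\cdot z\le m$. If $z_1$ maximizes
\[
u(z_1)+\beta\da u(z_2)+\beta\da^2u(z_3)
\]
given this response, the resulting stream is an \df{equilibrium outcome}.

\subsection{Data and rationalizability}
A \df{dataset} is a pair $(x,p)\in\R^3_{++}\times\R^3_{++}$ of realized consumption and prices, with wealth $m=p\cdot x$. Call $u$ \df{regular} if $u''(x_2)$ and $u''(x_3)$ are nonzero.

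\begin{defn}\leavevmode
\begin{enumerate}
\item[i)] $\EQ$ is the set of datasets for which $x$ is an equilibrium outcome of some $(u,\beta,\da)$ with $u$ regular.
\item[ii)] $\FOC$ is the set of datasets for which some $(u,\beta,\da)$, $\lambda>0$, $\mu_1,\mu_2\in(0,1)$ and $\mu_3=1$ satisfy
\begin{equation}\label{eq:foc}
u'(x_t)=\lambda\,\frac{p_t}{\da^t}\prod_{i=1}^t\frac{1}{1-(1-\beta)\mu_i},\qquad t=1,2,3.
\end{equation}
\item[iii)] $\SFOC$ is the set of datasets for which \eqref{eq:foc} has such a solution with
\begin{equation}\label{eq:sfoc}
\mu_2=\frac{\beta\da p_2^2\,u''(x_3)}{u''(x_2)+\beta\da p_2^2\,u''(x_3)}.
\end{equation}
\end{enumerate}
\end{defn}

Regularity in (i) is the assumption ET make when they invoke the Implicit Function Theorem. Appendix~\ref{sec:app} shows that without it the inclusion $\EQ\subseteq\SFOC$ fails, though only at datasets with $x_1=x_2$ and $p_1=p_2$.

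\subsection{The main theorem}
Let D consist of the datasets in which $x_1,x_2,x_3$ are distinct. Let I consist of those with $p_1>p_2>p_3$ and $p_1/p_2<p_2/p_3$.

\begin{theorem}[Echenique and Tserenjigmid]\label{thm:main}\leavevmode
\begin{enumerate}
\item $\EQ\subseteq\SFOC\subsetneq\FOC$.
\item $\mathrm{D}\cap\FOC\subsetneq\SFOC$.
\item $\mathrm{I}\subseteq\FOC$.
\end{enumerate}
\end{theorem}

The first statement says that the weak test accepts data that no equilibrium generates. The second says that the strong test adds nothing unless there are ties in consumption. Our proof gives more, as it uses only $x_2\ne x_3$.

The third statement gives prices at which every consumption stream passes the weak test. ET print the definition of I with $p_1/p_2>p_2/p_3$, but this cannot be right. When $x_1=x_2=x_3$, Equation~\eqref{eq:foc} forces
\[
1<\frac{p_1}{p_2}=\frac{1}{\da(1-(1-\beta)\mu_2)}<\frac1{\beta\da}=\frac{p_2}{p_3}.
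\]
So $x=(1,1,1)$ with $p=(8,2,1)$ refutes the printed version. The same display shows that no larger set of prices than ours will do.

The theorem leaves open whether its first inclusion is strict. ET separate the strong test from equilibrium by means of a dataset with many observations (their Appendix~A). One observation suffices.

\begin{proposition}\label{prop:gap}
The dataset $x=(2,4,1)$, $p=(4,3,1)$ is in $\SFOC$ but not in $\EQ$.
\end{proposition}

\section{Abstract two-period choice}\label{sec:general}

Now Agent~1 picks the first coordinate of an outcome in $X=X_1\times X_2$, and Agent~2 picks the second. They have complete and transitive preferences $\succsim_1$ and $\succsim_2$ on $X$. The set of best elements of $C$ is $\max(C,\succsim)$. A dataset is a finite family $(\x^k,B^k)_{k\in K}$ with $\x^k\in B^k\subseteq X$. Write
\[
B^k(a)=\{\y\in B^k:y_1=a\},\qquad B^k(\cdot,b)=\{\y\in B^k:y_2=b\}.
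\]

\subsection{Notions of rationalization}
Each notion asks for one pair of preferences that works for all $k$. The first two require $\max(B^k(x^k_1),\succsim_2)=\{\x^k\}$, and differ in what they ask of Agent~1.
\begin{itemize}
\item \df{Naive}: $\max(B^k,\succsim_1)$ is a single point, which lies in $B^k(x^k_1)$.
\item \df{Naive Nash}: $\x^k\in\max(B^k(\cdot,x^k_2),\succsim_1)$. The rationalization is \df{strict} if $\x^k$ is the only element of this set.
\item \df{Sophisticated}: $\max(M^k,\succsim_1)=\{\x^k\}$, where $M^k$ is the union of the sets $\max(B^k(a),\succsim_2)$ over $a\in X_1$.
\end{itemize}

\subsection{Axioms and characterizations}
Given sets $C^k\ni\x^k$, draw an arrow from $k$ to $s$ when $\x^s\in C^k\setminus\{\x^k\}$. Call the family $(C^k)$ \df{acyclic} if the arrows form no cycle. In these terms, ET's axioms are as follows.
\begin{itemize}
\item \textbf{N-SARP}: the family $B^k(x^k_1)$ is acyclic.
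\item \textbf{NN-SARP}: the family $B^k(\cdot,x^k_2)$ is acyclic.
\item \textbf{Condition 1}: $\bigcup_{k\in S}B^k(x^k_1)\not\subseteq\bigcup_{k\in S}\big(B^k\setminus B^k(x^k_1)\big)$ for all nonempty $S\subseteq K$.
\item \textbf{Condition 2}: the family $R^k=\{\x^s:\x^s\in B^k(x^s_1)\subseteq B^s(x^s_1)\}$ is acyclic.
\end{itemize}
The next result combines their Theorems 4 and~5.

\begin{theorem}[Echenique and Tserenjigmid]\label{thm:abstract}\leavevmode
\begin{enumerate}
\item A naive rationalization exists iff N-SARP and Condition~1 hold.
\item A naive Nash rationalization exists iff N-SARP holds, and a strict one exists iff N-SARP and NN-SARP hold.
\item If the $x^k_1$ are distinct, then N-SARP holds automatically, and a sophisticated rationalization exists iff Condition~2 holds.
\end{enumerate}
\end{theorem}

\section{Discussion and conclusion}

The first-order tests see utility only through two ratios of marginal utilities and one ratio of second derivatives. When $x_2\neq x_3$, the last ratio can be driven to zero while the first two hardly move, and the tests agree. When $x_2=x_3$ it is stuck at one, and they can differ. Equilibrium, in contrast, rules out large deviations, and Proposition~\ref{prop:gap} shows that no choice of curvature need deter them.

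We do not characterize $\EQ$, and we do not treat longer horizons or ET's results on recovering discount factors.

\section{Proofs}\label{sec:proofs}

\subsection{Solving for the discount factors}
Fix a dataset. For $u\in\U_+$, let
\[
d_t=\frac{u'(x_t)/p_t}{u'(x_{t+1})/p_{t+1}}\quad(t=1,2),
\qquad
r=d_2\,p_2^2\,\frac{u''(x_3)}{u''(x_2)},
\]
where $r$ is defined, and positive, when $u$ is regular.

\begin{lemma}\label{lem:ineq}\leavevmode
\begin{enumerate}
\item[(a)] The dataset is in $\FOC$ iff some $u\in\U_+$ has $d_2<d_1<1$.
\item[(b)] It is in $\SFOC$ iff some regular $u\in\U_+$ has $d_2<d_1$ and $d_1+r(d_1-d_2)\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\rho=\mu_2/(1-\mu_2)$, which ranges over $(0,\infty)$. Since $\lambda$ is free, \eqref{eq:foc} is equivalent to the ratios of its consecutive equations. These are
\begin{equation}\label{eq:sys}
d_2=\beta\da,\qquad \da=d_1+\rho(d_1-d_2).
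\end{equation}
Given \eqref{eq:sys}, Equation~\eqref{eq:sfoc} says that $u$ is regular and $\rho=r$.

Now read \eqref{eq:sys} as defining $\da$ and $\beta$. They lie in their ranges iff $d_2<\da\le1$. As $\da-d_2=(1+\rho)(d_1-d_2)$, this means that $d_2<d_1$ and $d_1+\rho(d_1-d_2)\le1$. Taking $\rho=r$ gives (b). Some $\rho>0$ works iff $d_2<d_1<1$, which gives (a).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
By definition, $\SFOC\subseteq\FOC$.

\medskip\noindent\emph{Part 1: $\EQ\subseteq\SFOC$.}
Let $x$ be an equilibrium outcome of $(u,\beta,\da)$, with $u$ regular. By strict concavity, a positive bundle that exhausts Agent~2's wealth is her response iff $u'(z_2)=\beta\da p_2u'(z_3)$. At $x$, this reads $d_2=\beta\da$. Near $x$, the equation and the budget define $z_2$ and $z_1$ as $C^1$ functions of $z_3$, with $p_2z_2'=r$ and $p_1z_1'=-(1+r)$ at $x_3$. Agent~1 can induce every nearby point of this curve, so her payoff is stationary along it:
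\[
-(1+r)\frac{u'(x_1)}{p_1}+r\beta\da\,\frac{u'(x_2)}{p_2}+\beta\da^2u'(x_3)=0.
\]
Dividing by $u'(x_2)/p_2=\beta\da u'(x_3)$ gives \eqref{eq:sys} with $\rho=r$.

\medskip\noindent\emph{Part 2: a dataset in $\FOC$ with $x_2\ne x_3$ is in $\SFOC$.}
Take $u$ with $d_2<d_1<1$, and add a smoothed kink at $x_2$:
\[
u_\ep(z)=u(z)+\ep\Big(z-\sqrt{(z-x_2)^2+\ep^4}\Big),\qquad\ep>0.
\]
The added term has first derivative in $(0,2\ep)$. Its second derivative, $-\ep^5\big((z-x_2)^2+\ep^4\big)^{-3/2}$, is negative, equals $-1/\ep$ at $x_2$, and tends to $0$ at $x_3$ as $\ep\to0$. So $u_\ep$ is a regular member of $\U_+$, its $d_1$ and $d_2$ tend to those of $u$, and its $r$ tends to $0$. For small $\ep$, Lemma~\ref{lem:ineq}(b) applies.

\medskip\noindent\emph{Part 3: the two strict inclusions.}
Let $x=(1,1,1)$ and $p=(q,3,1)$. Every $u$ has $d_1=3/q$ and $d_2=1/3$, and every regular $u$ has $r=3$. By Lemma~\ref{lem:ineq}, the dataset is in $\FOC$ iff $3<q<9$, and in $\SFOC$ iff $6\le q<9$. Thus $q=4$ gives a point of $\FOC\setminus\SFOC$, and $q=6$ gives a point of $\SFOC\setminus\mathrm{D}$.

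\medskip\noindent\emph{Part 4: $\mathrm{I}\subseteq\FOC$.}
For $u(z)=-e^{-\ep z}$, we have $d_t\to p_{t+1}/p_t$ as $\ep\to0$. On I, the limits satisfy $p_3/p_2<p_2/p_1<1$. So Lemma~\ref{lem:ineq}(a) applies for small $\ep$. \qed

\subsection{Proof of Proposition~\ref{prop:gap}}
Agent~2 always spends all her wealth, and her response satisfies
\begin{equation}\label{eq:kt}
u'(z_2)\ge\beta\da p_2u'(z_3)\ \text{ if } z_2>0,\qquad
u'(z_2)\le\beta\da p_2u'(z_3)\ \text{ if } z_3>0.
\end{equation}
Hence $z_2$ and $z_3$ are nondecreasing in her wealth. Indeed, if one rose as wealth fell, the other would fall, and \eqref{eq:kt} could not hold at both bundles.

The dataset lies in $\mathrm{I}\cap\mathrm{D}$, so it is in $\SFOC$ by Theorem~\ref{thm:main}. Suppose that $x$ is an equilibrium outcome of $(u,\beta,\da)$, with $u$ regular and scaled so that $u'(4)=1$. By Part~1 and the proof of Lemma~\ref{lem:ineq}, $d_1\le1$ and $d_2=\beta\da$. That is, $u'(2)\le4/3$ and $\beta\da=1/(3u'(1))<1/3$.

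Let Agent~1 consume $3$ instead of $2$. In period~1 she gains $u(3)-u(2)>u'(4)=1$. Agent~2 responds with $(z_2,z_3)=(4-s,1-t)$, where $3s+t=4$ and $0\le t\le1$. So $s>0$, $s+t\le2$, and $z_2>2$. Then $u'(z_2)<4/3$, and \eqref{eq:kt} shows that $\beta\da u'(z_2)$ and $\beta\da^2u'(z_3)$ are both below $4/9$. By concavity, Agent~1 loses at most $\frac49(s+t)\le\frac89$ in periods 2 and~3. The deviation is profitable, a contradiction. \qed

\subsection{Proof of Theorem~\ref{thm:abstract}}

\begin{lemma}\label{lem:top}
Let $A^k\subseteq C^k\subseteq X$ for $k$ in a finite set $K$. Some preference has a unique best element in each $C^k$, lying in $A^k$, iff
\begin{equation}\label{eq:top}
\bigcup_{k\in S}A^k\not\subseteq\bigcup_{k\in S}(C^k\setminus A^k)\quad\text{for all nonempty }S\subseteq K.
\end{equation}
When $A^k=\{\x^k\}$, this condition says that $(C^k)$ is acyclic.
\end{lemma}

\begin{proof}
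Given such a preference, a best element of $\bigcup_{k\in S}C^k$ exists, and it is best in each of these $C^k$ that contains it. So it lies in the left union in \eqref{eq:top} and not in the right one.

For the converse, induct on $|K|$, the empty case being trivial. Let $\y$ witness \eqref{eq:top} for $S=K$. Some $C^k$ contains $\y$, and whenever $C^k$ does, so does $A^k$. Drop all such $k$, take a preference that works for the rest, and move $\y$ strictly to the top.

For singletons, \eqref{eq:top} says that each nonempty $S$ has a member that receives no arrow from $S$. In a finite graph, this is acyclicity.
\end{proof}

\noindent\emph{Statements (1) and (2).}
The requirements on the two agents are separate. Apply the lemma to $\{\x^k\}\subseteq B^k(x^k_1)$ for Agent~2, to $B^k(x^k_1)\subseteq B^k$ for a naive Agent~1, and to $\{\x^k\}\subseteq B^k(\cdot,x^k_2)$ for a strict Nash Agent~1. This yields N-SARP, Condition~1 and NN-SARP, respectively. Without strictness, a Nash Agent~1 may be indifferent among all outcomes.

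\medskip\noindent\emph{Statement (3).}
When the $x^k_1$ are distinct, N-SARP has no arrows. In a sophisticated rationalization, $\x^s$ is best for Agent~2 in $B^s(x^s_1)$, hence in any subset that contains it. So $\x^k\in R^k\subseteq M^k$, and $\x^k$ is Agent~1's unique best element of $R^k$. The lemma gives Condition~2.

Conversely, let $O=\{\x^s:s\in K\}$. Give Agent~2 utility $1$ on $O$, utility $0$ on the rest of $\bigcup_sB^s(x^s_1)$, and utility $2$ elsewhere. Among outcomes with first coordinate $x^s_1$, those she strictly prefers to $\x^s$ are exactly the ones outside $B^s(x^s_1)$. Hence $M^k\cap O=R^k$. By Condition~2 and the lemma, some preference makes each $\x^k$ uniquely best in $R^k$. Move $X\setminus O$ strictly below $O$, and call the result $\succsim_1$. Then $\max(M^k,\succsim_1)=\{\x^k\}$. \qed

\appendix

\section{Equilibrium without regularity}\label{sec:app}

Nothing above depends on this appendix. Let $\EQ^*$ be defined like $\EQ$, but allowing any $u\in\U_+$.

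\begin{proposition}
Every dataset in $\EQ^*\setminus\SFOC$ has $x_1=x_2$ and $p_1=p_2$. The dataset $x=(2,2,1)$, $p=(1,1,1)$ is in $\EQ^*$ but not even in $\FOC$.
\end{proposition}

\begin{proof}
Let $x$ be an equilibrium outcome of $(u,\beta,\da)$, so that $d_2=\beta\da<1$. Suppose Agent~1 saves a small extra amount $h$, of either sign. By the monotonicity noted after \eqref{eq:kt}, Agent~2 spends a share $\theta_h\in[0,1]$ of it in period~2. Agent~1's payoff changes by
\[
\frac{u'(x_2)}{p_2}\big[\theta_hd_2+(1-\theta_h)\da-d_1\big]h+o(h).
\]
This is never positive, so $d_2\le d_1\le\da\le1$.

If $x_2=x_3$, then $\beta\da p_2=1$ and Agent~2 always picks $z_2=z_3$. So $\theta_h=p_2/(1+p_2)$, the bracket vanishes, and \eqref{eq:sys} holds with $\rho=p_2$. For some $c>0$, the utility $-e^{-cz}$ has the same $d_1$ and $d_2$ as $u$. It has $r=p_2$, so the dataset is in $\SFOC$.

If $x_2\ne x_3$, by Part~2 it suffices to find a utility with $d_2<d_1<1$. Any positive, strictly decreasing function on a finite subset of $\R_{++}$ extends to the derivative of a member of $\U_+$. So we may slightly change $u'$ at one observed point and keep it fixed at the others. If $d_2=d_1$, raise it at $x_3$. If $d_1=1$ and $x_1\ne x_2$, lower it at $x_1$. The only case left is $d_1=1$ and $x_1=x_2$, and then $p_1=p_2$.

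In the stated dataset every $u$ has $d_1=1$, so the dataset is not in $\FOC$. Take $\beta=1/2$, $\da=1$ and $u'(z)=2^{1-(z-1)^3}$. Then $u\in\U_+$, $u'(2)=1$ and $u'(1)=2$, so Agent~2 responds to $z_1=2$ with $(2,1)$. She responds to $z_1=2+\Delta$ with $(2-s,1-t)$, where $s+t=\Delta$ and $s,t$ weakly share the sign of $\Delta$. By concavity, Agent~1 gains at most
\[
G=u(2+\Delta)-u(2)-\Delta+s/2.
\]
If $\Delta\le0$, concavity gives $G\le0$. Let $\Delta>0$. For $y\geq0$ we have $u'(2+y)\le2^{-3y}\le1-\frac12\min(3y,1)$, so
\[
G\le\tfrac12(s-J),\qquad\text{where } J=\int_0^\Delta\min(3y,1)\,dy.
\]
If $t\ge1/6$, then $J\ge\Delta-1/6\ge s$. If $t<1/6$, then $z_3>0$ and \eqref{eq:kt} gives $1-(1-s)^3\le t^3$, whence $s\le t^3$. Then $\Delta<1/3$ and $J=\frac32\Delta^2\ge t^3\ge s$. In every case $G\le0$, so $x$ is an equilibrium outcome.
\end{proof}

\end{document}
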